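\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\sC}{{\mathcal C}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BT}{{\mathbb T}}
\newcommand{\rd}{{\rm d}}
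\newcommand{\bn}{{\mathbf n}}
\newcommand{\tmu}{\widetilde\mu}
\newcommand{\tM}{\widetilde{\mathcal M}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Refined moduli map in codimension two]{Refined moduli map of second fundamental forms on a submanifold of codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jeong proved that the refined moduli map of second fundamental forms distinguishes nonsingular intersections of two quadrics of dimension $n\geq5$ from one another. She asked whether this extends to complete intersections, or to all submanifolds, of codimension two. We show that it does not extend without exception: Fermat complete intersections of different degrees have the same refined moduli. We then prove that it does extend generically. For $n\geq5$, a general $n$-dimensional submanifold of $\BP^{n+2}$ is determined by its refined moduli map among all submanifolds, and so is a general complete intersection with an equation of degree at least $10n$. In every bidegree, a general complete intersection is determined among all nonsingular complete intersections of that bidegree. The bound $n\geq5$ is sharp.
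\end{abstract}

\maketitle

\section{Introduction}

Let $M\subset\BP^{n+2}$ be a complex submanifold of dimension $n\geq3$. The hyperplanes tangent to $M$ at a point $x$ define a linear system $|II_x|$ of quadrics on $T_x(M)$, the second fundamental form. Typically this is a \emph{nonsingular} pencil, that is, a pencil with exactly $n$ degenerate members. Its isomorphism class is then the class of $n$ points on a projective line, and we obtain the moduli map $\mu^M$, with values in a variety $\sM_n$ of dimension $n-3$. Griffiths and Harris \cite[p.~451]{GH} asked whether $\mu^M$ determines $M$. Jeong \cite{Je} showed that it does not, and introduced the following refinement.

Call $x$ \emph{regular} if $|II_x|$ is a nonsingular pencil and $\mu^M$ is a submersion at $x$, after a local ordering of the degenerate members. Then $\sP_x:=\Ker(\rd_x\mu^M)$ has dimension three. The \emph{refined moduli map} $\tmu^M$ sends $x$ to the class of $(|II_x|,\sP_x)$ in the moduli space $\tM_n$ of such pairs, which has dimension $4n-12$. By a \emph{refined equivalence} we mean a biholomorphic map $f:M\to M'$ between connected $n$-dimensional submanifolds of $\BP^{n+2}$, both consisting of regular points, such that $\tmu^M=\tmu^{M'}\circ f$. We call $f$ \emph{projective} if it is the restriction of an automorphism of $\BP^{n+2}$. The main theorem of \cite{Je} reads as follows.

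\begin{theorem}[{\cite[Theorem 1.4]{Je}}]\label{t.J}
For $n\geq5$, every refined equivalence between open subsets of two nonsingular intersections of two quadrics is projective.
\end{theorem}

The hypothesis concerns only pointwise invariants. In contrast with the Cartan--Fubini type theorem of \cite{HM}, the derivative of $f$ is not assumed to preserve the second fundamental forms. Intersections of two quadrics also have a characterization by third order invariants \cite{LR}. The following question is raised at the end of the introduction of \cite{Je}, and we know of no later work on it.

\begin{question}\label{q}
Is Theorem \ref{t.J} true for nonsingular complete intersections of codimension two, or for arbitrary nondegenerate submanifolds of codimension two?
\end{question}

Our first result shows that both a genericity assumption and the bound $n\geq5$ are needed.

\begin{theorem}\label{t.neg}
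(i) Let $n\geq3$, let $\lambda_1,\dots,\lambda_{n+3}\in\C$ be distinct, and for $d\geq2$ let $X_d\subset\BP^{n+2}$ be the nonsingular complete intersection
\[
\textstyle\sum_j x_j^d=\sum_j\lambda_jx_j^d=0.
\]
For any $d\neq d'$ there is a refined equivalence between open subsets of $X_d$ and $X_{d'}$. It is not projective, although its derivative preserves the second fundamental forms.

(ii) Let $n=3$ or $4$. Every submanifold with a regular point has an open subset which admits a nonprojective refined equivalence. Moreover, any two nonsingular intersections of two quadrics have open subsets related by a refined equivalence.
\end{theorem}

Our main result answers Question \ref{q} affirmatively for general $M$, in the whole range $n\geq5$. No genericity or algebraicity is required of $M'$.

\begin{theorem}\label{t.main}
Let $n\geq5$.

(i) There are an integer $m$ and a dense Zariski open set $\sU$ of $m$-jets of $n$-dimensional submanifolds of $\BP^{n+2}$, consisting of jets at regular points, with the following property. If the $m$-jet of $M$ at some point lies in $\sU$, then every refined equivalence $f:M\to M'$ is projective.

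(ii) The same conclusion holds if $M$ is open in a general complete intersection of bidegree $(d_1,d_2)$ with $d_1\geq2$ and $d_2\geq10n$.
\end{theorem}

For each $n$, part (ii) omits only finitely many bidegrees. A global argument covers all of them, at the price of a restriction on $M'$.

\begin{theorem}\label{t.ci}
Let $n\geq5$, $2\leq d_1\leq d_2$ and $d_2\geq3$. Let $X\subset\BP^{n+2}$ be a general complete intersection of bidegree $(d_1,d_2)$. Then $\mu^X$ is dominant and $\tmu^X$ is birational onto its image. Let $X'$ be any nonsingular complete intersection of bidegree $(d_1',d_2')$ with
\[
d_1'+d_2'\leq2(d_1+d_2)-5;
\]
this includes all those with $d_1'+d_2'\le d_1+d_2$. Then every refined equivalence between open subsets of $X$ and $X'$ is projective.
\end{theorem}

Given two complete intersections, we may apply Theorem \ref{t.ci} to the one with the larger sum of degrees, or Theorem \ref{t.J} if both sums are four. This gives the following extension of Theorem \ref{t.J}.

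\begin{corollary}
Let $n\geq5$. For all $2\le d_1\le d_2$ there are dense Zariski open families $U_{d_1,d_2}$ of nonsingular complete intersections of bidegree $(d_1,d_2)$, with $U_{2,2}$ the whole family, such that every refined equivalence between open subsets of two members of $\bigcup U_{d_1,d_2}$ is projective.
\end{corollary}

We do not know whether Theorem \ref{t.main}(ii) holds for $3\leq d_2<10n$, nor whether the varieties $X_d$ are the only exceptions among nonsingular complete intersections.

The proof of Theorem \ref{t.main} starts from an idea used by Connelly \cite{Co} for bar frameworks: if a generic point has the same image as a second point under an algebraic map, then the linear relations satisfied by the derivative at the second point also hold at the first. Here the derivatives are differential operators. For $n\geq5$ a suitable symbol is injective outside codimension two, and this lets us divide one operator by the other. The quotient has order zero, and $f$ is then controlled by a comparison of coefficients. For Theorem \ref{t.ci} we use the ramification formula on the $n$-sheeted cover formed by the degenerate quadrics.

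\tableofcontents

\begin{notation}
A general member of an irreducible family is a member of some dense Zariski open subset. We write $\Pi_k$ for the space of polynomials in one variable of degree at most $k$. Given distinct $\alpha_1,\dots,\alpha_n\in\C$, we put $g(t)=\prod(t-\alpha_i)$ and embed $\Pi_k$ in $\C^n$, for $k<n$, by evaluation at the $\alpha_i$. Vectors in $\C^n$ are multiplied componentwise. By the residue theorem, the pairing
\[
\textstyle\langle c,w\rangle=\sum_i c(\alpha_i)w_i/g'(\alpha_i)
\]
identifies $\Pi_{n-k-2}$ with the dual of $\C^n/\Pi_k$.
\end{notation}

\section{Preliminaries}\label{s.pre}

\begin{notation}
Let $II:\Sym^2T\to N$ define a nonsingular pencil, where $\dim T=n$ and $\dim N=2$. There are a basis $e_i$ of $T$, with dual basis $\omega_i$, and a basis of $N$ such that
\begin{equation}\label{e.normal}
\textstyle II=\sum_i\gamma_i\,\omega_i^2\otimes(1,\alpha_i)
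\end{equation}
with distinct $\alpha_i$ and nonzero $\gamma_i$; see \cite[Section 2]{Je}. The lines $\C e_i$ are the vertices of the degenerate members, and we call them the \emph{axes}. For $\xi\in T^*$ put $\xi_i=\xi(e_i)$. We identify $\nu=(\nu^0,\nu^1)\in N$ with the polynomial $\nu(t)=\nu^1-\nu^0t$, and call $\nu$ \emph{nonspecial} if $\nu(\alpha_i)\ne0$ for all $i$.

After ordering the axes, the tangent space of $\sM_n$ is $\C^n/\Pi_2$. For a quadratic form $q$ on $T$, let $[q\nu]$ be the velocity of the class of $II+\epsilon q\nu$ at $\epsilon=0$. To first order in $\epsilon$, the determinant of a member of this pencil is the product of its diagonal entries. Hence
\begin{equation}\label{e.bracket}
[q\nu]=\big(\nu(\alpha_i)\,q(e_i)/\gamma_i\big)_i\ \bmod \Pi_2 .
\end{equation}
For $\nu\neq0$, put $B_\nu=\{\xi\in T^*\mid[\xi^2\nu]=0\}$. This cone is cut out by the $(n-3)$-dimensional space $I_\nu$ of diagonal quadrics
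\begin{equation}\label{e.qc}
q_c(\xi)=\langle c,[\xi^2\nu]\rangle=\sum_i\frac{c(\alpha_i)\nu(\alpha_i)}{g'(\alpha_i)\gamma_i}\,\xi_i^2,\qquad c\in\Pi_{n-4},
\end{equation}
so it has dimension three.
\end{notation}

\begin{lemma}\label{l.pencil}
Let $n\geq5$.

(i) If at least two $\xi_i$ are nonzero and $\xi^2\nu+2\xi\, II(w,\cdot)\in\End(N)\circ II$ for some $\nu\in N$ and $w\in T$, then $\nu=0$ and $w=0$.

(ii) If $\nu$ is nonspecial, then $B_\nu$ is irreducible and spans $T^*$, every quadric vanishing on $B_\nu$ belongs to $I_\nu$, and $I_\nu$ determines the set of axes.

(iii) The closed cone $B=\bigcup_{\nu\ne0}B_\nu$ has dimension at most four. For $n=5$ it is an irreducible hypersurface.
\end{lemma}

\begin{proof}
(i) The components of the given form have rank at most two, while members of the pencil have rank at least $n-1$. So the form vanishes, that is, $\xi_i\nu=-2\gamma_iw_i(1,\alpha_i)$ for all $i$. Two indices with $\xi_i\neq0$ give $\nu=0$, and then $w=0$.

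(ii) The cone $B_\nu$ is the finite flat cover of $\Pi_2$ given by $\xi_i^2=\gamma_ir(\alpha_i)/\nu(\alpha_i)$, $r\in\Pi_2$. The right sides are pairwise nonproportional linear forms in $r$, hence independent modulo squares. So $B_\nu$ is irreducible by Kummer theory. It is stable under sign changes of the $\xi_i$ and lies in no coordinate hyperplane. Therefore it spans $T^*$, and every quadric vanishing on it is diagonal, hence in $I_\nu$. Finally, $c\in\Pi_1$ gives a nonsingular pencil in $I_\nu$, whose diagonalizing coordinates are unique up to order and scale.

(iii) The variety $\{([\nu],\xi)\mid\xi\in B_\nu\}$ has three-dimensional fibers over $\BP N$, and the general fiber is irreducible. So it has dimension four and only one component of that dimension. For $n=5$, the cone $B$ is defined by a $2\times2$ determinant, so all its components have dimension four.
\end{proof}

\begin{notation}\label{n.symbols}
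Let $x\in M$ be regular, with tangent space $T$, normal space $N$ and $\sP=\sP_x$. We identify $T/\sP$ with $\C^n/\Pi_2$ through $\rd_x\mu^M$. Let $\sE$ be the tangent space of $\tM_n$ at $\tmu^M(x)$, taken on the smooth finite cover obtained by ordering and normalizing the $e_i$. There is an exact sequence
\[
0\to\Hom(\sP,T/\sP)\to\sE\to T/\sP\to0,
\]
and we call the elements of the kernel \emph{vertical}. The derivative $\rd_x\tmu^M$ restricts to a map $\tau:\sP\to\Hom(\sP,T/\sP)$. Write $\sT$ for its image, so that
\[
\sE/\rd_x\tmu^M(T)=\Hom(\sP,T/\sP)/\sT .
\]
Let $\{q\nu\}\in\sE$ be the velocity of the class of $(II+\epsilon q\nu,\sP)$; it lifts $[q\nu]$. For $\xi\in T^*$ and $\nu\in N$, define
\begin{align*}
\Sigma(\xi)&:N\oplus T/\sP\oplus\sP\to\sE,&(\nu',v,p)&\mapsto\{\xi^2\nu'\}+\xi|_{\sP}\otimes v+\tau(p),\\
\sigma_\nu&:\Sym^3T^*\to\Hom(\sP,T/\sP)/\sT,& C&\mapsto\big(p\mapsto[(\partial_pC)\nu]\big).
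\end{align*}
Thus $\sigma_\nu(\xi^3)=3\,\xi|_\sP\otimes[\xi^2\nu]$ modulo $\sT$.
\end{notation}

\begin{lemma}\label{l.symbol}
Displace $M$ infinitesimally by a field $G\bn$, where $\bn(x)$ has normal class $\nu$ and the Taylor series of $G$ at $x$ begins with a cubic form $C$. Then $\tmu^M(x)$ moves by $-2\sigma_\nu(C)$ modulo $\rd_x\tmu^M(T)$.
\end{lemma}

\begin{proof}
The variation of $II$ vanishes at $x$, and its derivative along $p\in T$ is $2(\partial_pC)\nu$. So $\rd_x\mu^M(p)$ varies by $2[(\partial_pC)\nu]$, and the kernel $\sP$ moves by the negative of this map.
\end{proof}

\begin{definition}\label{d.adm}
Let $n\geq5$. A regular point $x\in M$ together with $\nu\in N$ is \emph{admissible} if the following conditions hold.
\begin{itemize}
\item[(A1)] No nontrivial M\"obius transformation permutes the $\alpha_i$. The forms $\omega_i|_\sP$ define $n$ points of $\BP(\sP^*)$, no three collinear, which no nontrivial projective transformation permutes.
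\item[(A2)] The map $\tau$ is injective, and only finitely many lines in $\sT$ are spanned by maps of rank one.
\item[(A3)] The map $\Sigma(\xi)$ is injective for all $\xi$ outside a subset of codimension at least two in $T^*$.
\item[(A4)] The vector $\nu$ is nonspecial, and $\sigma_\nu(qT^*)\neq0$ for every $q\in|II|$.
\item[(A5)] For every subspace $H\subset T^*$ of codimension $\varepsilon\leq1$, the space $\{\eta\in H\mid\sigma_\nu(\eta\Sym^2H)=0\}$ has dimension at most $\varepsilon$.
\end{itemize}
\end{definition}

By semicontinuity of fiber dimension for projective morphisms, these are Zariski open conditions on $\nu$ and the $4$-jet of $M$ at $x$. They are defined over $\Q$. Conditions (A1)--(A3) depend only on the isomorphism class of $(|II|,\sP,\sT)$. By (A1), \emph{a linear automorphism of $T$ which permutes the axes and preserves $\sP$ is a scalar}. Also by (A1), the spaces $\sM_n$ and $\tM_n$ are smooth at the points in question, and the covers used above are unramified there.

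\section{Refined moduli map on Fermat complete intersections}

Let $F$ be a polynomial of degree $n+3$ with simple roots $\lambda_1,\dots,\lambda_{n+3}$. Every point of $X_d$ has at least three nonzero coordinates, so $X_d$ is nonsingular. By the residue theorem and Lagrange interpolation, the equations
\[
x_j^d=g(\lambda_j)/F'(\lambda_j),\qquad 1\le j\le n+3,
\]
make $\alpha=(\alpha_1,\dots,\alpha_n)$ a system of local coordinates on $X_d$ wherever the $\alpha_i$ are distinct and $F(\alpha_i)\ne0$. For $d=2$ these are Jacobi's elliptic coordinates, and in that case the next proposition is a reformulation of computations in \cite[Sections 5 and 6]{Je}.

Let $\iota:\C^n/\Pi_0\to\Hom(\Pi_2,\C^n/\Pi_2)$ be given by multiplication. It is injective for $n\geq4$, because $\langle c,\iota(w)p\rangle=\langle cp,w\rangle$ and the products $cp$ span $\Pi_{n-2}$.

\begin{proposition}\label{p.fermat}
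In the coordinates $\alpha$, the second fundamental form of $X_d$ is \eqref{e.normal} with $\omega_i=\rd\alpha_i$ and $\gamma_i=g'(\alpha_i)/F(\alpha_i)$. The points of these charts are regular, $\sP=\Pi_2\subset\C^n=T$, and up to a nonzero constant
\begin{equation}\label{e.w}
\tau(p)=\iota(w(p)),\qquad w(p)_i=p(\alpha_i)\frac{F'(\alpha_i)}{F(\alpha_i)}-\frac{n+3}2\,p'(\alpha_i).
\end{equation}
\end{proposition}

\begin{proof}
We have $\rd x_j/x_j=d^{-1}\sum_i\rd\alpha_i/(\alpha_i-\lambda_j)$. So the Hessian of $\sum(\lambda_j-t)x_j^d$ restricts to
\[
\frac{d-1}d\sum_{i,k}\rd\alpha_i\,\rd\alpha_k\sum_j\frac{(\lambda_j-t)\,g(\lambda_j)}{F'(\lambda_j)(\lambda_j-\alpha_i)(\lambda_j-\alpha_k)}.
\]
By the residue theorem, the inner sum is zero for $i\neq k$ and is $-(\alpha_i-t)\gamma_i$ for $i=k$. Hence $\mu^{X_d}$ sends $\alpha$ to its M\"obius class, and $\sP=\Pi_2$.

Let $\psi(t)=(at+b)/j(t)$ be a M\"obius transformation of determinant one. The derivative of $\alpha\mapsto\psi(\alpha)$ preserves the distribution $\sP$. Since $\psi'=j^{-2}$ and $\psi(s)-\psi(t)=(s-t)/(j(s)j(t))$, it pulls the pencil at $\psi(\alpha)$ back to the pencil at $\alpha$ formed with $j^{n+3}(F\circ\psi)$ in place of $F$. Along the flow of $p\in\Pi_2$, this polynomial has velocity $pF'-\frac{n+3}2p'F$. Thus $\log\gamma_i$ has velocity $-w(p)_i$. Rescaling the axes to restore $\gamma$ gives \eqref{e.w}.
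\end{proof}

\begin{proof}[Proof of Theorem \ref{t.neg}]
(i) The formulas in Proposition \ref{p.fermat} do not involve $d$. So the map which is the identity in the coordinates $\alpha$ preserves $|II|$ and $\sP$. It is not projective, as $X_d$ and $X_{d'}$ have different degrees.

(ii) For $n=3$ the space $\tM_3$ is a point, and both assertions are clear. Let $n=4$, so that $\dim\tM_4=4$. If $\tmu^M$ has rank less than four everywhere, then the local automorphisms moving points along its fibers form an infinite-dimensional family, and they are not all projective. Otherwise $\tmu^M$ is locally biholomorphic at some point $x$. The same then holds for every $M'$ with the same $4$-jet at $x$, and $(\tmu^{M'})^{-1}\circ\tmu^M$ is a refined equivalence near $x$. These $M'$ form an infinite-dimensional family, so they are not all projective images of $M$.

For the last assertion it suffices to show that $\tmu^{X_2}$ is dominant for every $F$. If $\tau$ is not injective at $\alpha$, then $g$ divides $pF'-\frac72p'F-cF$ for some $c\in\C$ and some nonzero $p\in\Pi_2$. This polynomial is nonzero, since $p$ cannot vanish at all roots of $F$. Up to scale such polynomials depend on three parameters, and each has finitely many monic divisors. So $\tau$ is injective for general $\alpha\in\C^4$.
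\end{proof}

Although $X_2$ is not determined by its refined moduli among all submanifolds, it is a convenient place to verify the open conditions of Definition \ref{d.adm}.

\begin{lemma}\label{l.free}
Let $n\geq5$. For general $\alpha,\gamma\in\C^n$ and $h\in\Pi_{n-2}$, there is an $F$ as above such that $F(\alpha_i)=g'(\alpha_i)/\gamma_i$ for all $i$, the map $\tau$ is injective, and $\langle h,w(p)\rangle=0$ for all $p\in\Pi_2$.
\end{lemma}

\begin{proof}
Start with a general $F$. Let $\alpha_1,\alpha_2,\alpha_3$ be roots of $F'$, take the other $\alpha_i$ general, and put $h=\prod_{i>3}(t-\alpha_i)$. Then $\langle h,w(p)\rangle=-\frac{n+3}2\langle h,p'\rangle=0$. If $w(p)\in\Pi_0$, its first three entries show that $p'$ is constant, and the next two show that $p=0$. So $\tau$ is injective.

Replacing $F$ by $F+gr$ with $r\in\Pi_3$ fixes $\gamma$ and adds $\langle h,\gamma pr\rangle$ to $\langle h,w(p)\rangle$. This bilinear form in $(p,r)$ has rank three, since $h$ is nonzero at exactly three of the $\alpha_i$. By the implicit function theorem, all nearby triples $(\alpha,\gamma,h)$ are realized. The realized triples form a constructible set, so the lemma follows.
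\end{proof}

\begin{proposition}\label{p.adm}
For $n\geq5$, some nonsingular intersection of two quadrics has an admissible pair $(x,\nu)$.
\end{proposition}

\begin{proof}
Take $(\alpha,\gamma,h)$ general, $F$ as in Lemma \ref{l.free}, and $\nu$ nonspecial.

(A1) The $\omega_i|_\sP$ are the points with parameters $\alpha_i$ on a smooth conic. A projective transformation permuting them preserves the conic, because $n\geq5$. A general set of $n\geq5$ points on a line has no nontrivial symmetry.

(A2) Suppose that $\iota(w)$ vanishes on the plane spanned by $p_1,p_2\in\Pi_2$, say $wp_j=r_j\in\Pi_2$. Then $r_1p_2=r_2p_1$ as binary quartics, since $n\geq5$. If the binary quadratics $p_1,p_2$ are coprime, it follows that $w\in\Pi_0$. If they have a common root $b\in\BP^1$, then $w$ is determined up to scale modulo $\Pi_0$, and for $b\ne\infty,\alpha_1,\dots,\alpha_n$ it is $(1/(\alpha_i-b))_i$. These vectors describe an irreducible curve spanning $\BP(\C^n/\Pi_0)=\BP^{n-2}$. Such a curve meets the plane $\BP(\iota^{-1}\sT)$ in a finite set.

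(A3) By (A2), we have $(\xi|_\sP\otimes T/\sP)\cap\sT=0$ and $\xi|_\sP\ne0$ outside codimension two. For such $\xi$ not in $B$, the map $\Sigma(\xi)$ is injective. By Lemma \ref{l.pencil}(iii) this settles $n\geq6$, and for $n=5$ it remains to find one $\xi\in B$ at which $\Sigma(\xi)$ is injective.

Let $n=5$. Rescale the axes so that the coefficients $\gamma_i$ in \eqref{e.normal} become $1$. Then $II$ depends only on $\alpha$, and $\sP=v\Pi_2$ for a general $v\in\C^5$. Independently of $v$ and $h$, fix a nonspecial $\nu_0$ and a general $\xi\in B_{\nu_0}$. All $\xi_i$ are nonzero. The kernel of $\nu'\mapsto[\xi^2\nu']$ is $\C\nu_0$, because this map vanishes only on the two-dimensional cone $(\xi_i^2)\in\Pi_1$. Since $[\xi^2\nu_0]=0$, there is $A\in\End(T)$ with
\begin{equation}\label{e.A}
\xi^2\nu_0\equiv II(A\,\cdot,\cdot)+II(\cdot,A\,\cdot)\mod \End(N)\circ II,
\end{equation}
and $\{\xi^2\nu_0\}$ is, up to sign, the map $\sP\to T/\sP$ induced by $A$. Put $\sP_0=\sP\cap\Ker\xi$. Then $\Sigma(\xi)$ is injective if and only if $A$ and $\sT$ span the four-dimensional space $\Hom(\sP_0,T/\sP)$.

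As $v$ is general, $\sP_0$ corresponds to two coprime quadratics. So the proof of (A2) shows that $\iota$ induces an isomorphism $\C^5/\Pi_0\to\Hom(\sP_0,T/\sP)$. Under it, $\sT$ corresponds to the general hyperplane $h^\perp$. Hence we need only show that $A\sP_0\not\subset\sP$.

Suppose that $A\sP_0\subset\sP$ for general $v$. Then this holds for all $v\in(\C^*)^5$ with $\xi|_\sP\ne0$. For general $u\in\Ker\xi$, taking $v=u$ and $v=\alpha^{-2}u$ gives
\[
Au\in u\Pi_2\cap\alpha^{-2}u\Pi_2=\C u .
\]
So $A$ is scalar on $\Ker\xi$, that is, $A=c+\xi\otimes w$ for some $c\in\C$ and $w\in T$. Now \eqref{e.A} contradicts Lemma \ref{l.pencil}(i).

(A4) Return to the coordinates $\alpha$. Let $q=\sum l(\alpha_i)\gamma_i\omega_i^2$ with $0\ne l\in\Pi_1$. Then $[q\nu]=0$, and \eqref{e.bracket} gives $\sigma_\nu(q\xi)=2\iota\big((\nu(\alpha_i)l(\alpha_i)\xi_i)_i\big)$ modulo $\sT$. As $\xi$ varies, these vectors fill $\C^n/\Pi_0$, whose dimension exceeds that of $\sT$.

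(A5) Write $h=pc$ with $p\in\Pi_2$ and $c\in\Pi_{n-4}$. Since $h$ has at least three distinct roots, we can arrange that $\xi\mapsto\xi(p)$ is nonzero on $H$. The functional $A\mapsto\langle c,A(p)\rangle$ vanishes on $\sT$ and takes $\sigma_\nu(\xi^3)$ to $3\xi(p)q_c(\xi)$. The quadric $q_c$ of \eqref{e.qc} is nondegenerate. If $\sigma_\nu(\eta\Sym^2H)=0$, then the restriction of $\xi(p)q_c(\xi)$ to $H$ is invariant under translation along $\eta$, and so is each factor. Thus $\eta$ lies in the radical of $q_c|_H$, which has dimension at most $\varepsilon$.
\end{proof}

In an affine chart, a quadratic equation is a special equation of degree at most $d_i$. So openness gives the following.

\begin{corollary}\label{c.adm}
Let $n\geq5$. A general $4$-jet with a general normal vector is admissible. So is a general point of a general complete intersection $F_1=F_2=0$ of degrees $d_1,d_2\geq2$, with a nonzero normal vector tangent to $F_1=0$.
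\end{corollary}

\section{Differential operators and second order applicability}

\begin{notation}
Let $n\geq5$, let $\F$ be the fraction field of $\C[[z_1,\dots,z_n]]$, and let $\sD=\F[\partial_1,\dots,\partial_n]$ be the ring of differential operators. It is a left and right Noetherian domain, so it has a skew field of fractions. We say that a column $R$ over $\sD$ \emph{depends on} a matrix $S$ if $R$ lies in the right span of the columns of $S$ over this skew field. Equivalently, $RA=SQ$ for some nonzero $A\in\sD$ and some column $Q$ over $\sD$. A \emph{test polynomial} is a polynomial $\rho(z)$ of degree at most $10n$ with $\rho(0)=0$.
\end{notation}

\begin{lemma}\label{l.dep}
Let $R$ be a column and $S$ a matrix with two columns, both of order at most four. If $R\rho\in S(\F^2)$ for every test polynomial $\rho$, then $R$ depends on $S$.
\end{lemma}

\begin{proof}
Let $r\leq2$ be the rank of $S$, and put $b=10n-5$. The operators of order at most $b$ form a left $\F$-vector space of dimension $\binom{b+n}n$, and
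\[
\binom{b+4+n}n\Big/\binom{b+n}n=\prod_{j=1}^4\Big(1+\frac n{b+j}\Big)\leq\frac{51\cdot52\cdot53\cdot54}{46\cdot47\cdot48\cdot49}<\frac32 .
\]
A left combination of rows of $S$ vanishes as soon as it vanishes in $r$ independent columns. By the inequality, any $r+1$ rows therefore satisfy a nontrivial relation of order at most $b$. Apply this to $r$ fixed independent rows together with each remaining row. We find that the left kernel of $S$ is spanned over the skew field by rows $C$ of order at most $b$.

For such a $C$, the operator $CR$ kills all test polynomials. Hence $CR\circ z_1$ has order at most $10n-1$ and kills all polynomials of degree at most $10n-1$. So $CR=0$, which proves the lemma.
\end{proof}

\begin{lemma}\label{l.div}
Let $J$ be a matrix over $\sD$ whose $j$-th column has order at most $t_j$, and let $\Sigma(\xi)$ be the matrix of symbols of these orders. Suppose that $\Sigma(\xi)$ is injective outside codimension two in $\overline\F{}^n$. If a column $R$ of order at most $t$ depends on $J$, then $R=JQ$ for a column $Q$ over $\sD$ with $\ord Q_j\leq t-t_j$.
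\end{lemma}

\begin{proof}
We use induction on $t$, and may assume that $R\neq0$ has order exactly $t$. Write $RA=JQ'$. Since $\Sigma$ is generically injective, $JQ'$ has order $\max_j(\ord Q'_j+t_j)$. Taking principal symbols and dividing by that of $A$, we see that the symbol of $R$ is $\Sigma q$, where $q_j$ is a homogeneous rational function of degree $t-t_j$. By Cramer's rule, the denominator of $q_j$ divides all maximal minors of $\Sigma$. These have no common factor, so $q_j$ is a polynomial. If $Q_0$ is a column with symbols $q_j$, then $R-JQ_0$ depends on $J$ and has smaller order.
\end{proof}

\begin{definition}\label{d.app}
Let $\phi$ be a holomorphic or formal immersion into $\C^{n+2}$ whose second fundamental form is a nonsingular pencil, and put $K=\Ker(II)\subset\Sym^2T$. For $k\in K$ there is a unique operator
\[
\textstyle D_k=\sum k^{ij}\partial_i\partial_j+(\text{a vector field})
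\]
with $D_k\phi=0$. Let $\phi'$ be a second such immersion of the same source; its data carry primes. We say that $\phi$ and $\phi'$ are \emph{applicable} at a point if, at that point, $K=K'$ and there is a covector $\theta$ with
\begin{equation}\label{e.app}
D_k'u=D_ku-2k(\theta,\rd u)\qquad\text{for all }k\in K\text{ and all }u .
\end{equation}
This is a constructible condition on the $2$-jets, defined over $\Q$. Since $K$ contains the nondegenerate tensor $\sum_{i\neq j}e_ie_j$, the covector $\theta$ is unique.
\end{definition}

This is a form of the classical second order applicability of Fubini and Cartan; compare \cite{GH,JM}. The next lemma is of a classical type, and we include its proof.

\begin{lemma}\label{l.app}
If holomorphic immersions $\phi,\phi'$ of a ball are applicable at every point, then they differ by a projective transformation.
\end{lemma}

\begin{proof}
We work locally and identify both normal bundles with $N=\Sym^2T/K$. A complement to the tangent bundle along $\phi$ induces a torsion-free connection $\nabla$ with $D_ku=\langle k,\nabla\rd u\rangle$. Put $\nabla'_ab=\nabla_ab+\theta(a)b+\theta(b)a$. By \eqref{e.app}, $D'_ku=\langle k,\nabla'\rd u\rangle$. So $\nabla'\rd\phi'$ vanishes on $K$, its values span a complement to the tangent bundle along $\phi'$, and this complement induces $\nabla'$.

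Put $\beta=\nabla\theta-\theta\otimes\theta$. We compute the difference of the two curvatures directly and by the Gauss equations. This gives a linear map $W:N\to\End(T)$ with
\[
\big(\beta(a,b)-\beta(b,a)\big)c+\beta(a,c)b-\beta(b,c)a=W_{II(b,c)}a-W_{II(a,c)}b .
\]
Taking $a,b,c$ on three distinct axes shows that $\beta$ is diagonal. Taking $(a,b,c)=(e_i,e_j,e_j)$ gives $l_i\in N^*$ with $\beta(e_j,e_j)=l_i(II(e_j,e_j))$ for all $j\neq i$. Any two of the $l_i$ agree on $n-2$ pairwise independent vectors, so they are equal. Thus $\beta$ is symmetric and vanishes on $K$.

In particular $\theta=-\rd\log\lambda$ for some function $\lambda$, and $\nabla\rd(\lambda u)=\lambda\nabla'\rd u-\lambda u\beta$. Hence $\lambda$ and the components of $\lambda\phi'$ are $n+3$ linearly independent solutions of the system $D_ku=0$, $k\in K$. So are $1$ and the components of $\phi$.

A cubic form whose partial derivatives all lie in the pencil is diagonal, and hence zero. Dually, $T\cdot K=\Sym^3T$. So a solution of the system is determined by its $2$-jet at a point, which lies in a space of dimension $n+3$. The two sets of solutions are therefore bases of the same space.
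\end{proof}

\section{Refined moduli map on a general submanifold}

We first treat formal immersions with generic coefficients.

\begin{assumption}\label{ass}
Let $n\geq5$, and let $\phi(z)=(z,u_1(z),u_2(z))$ be a formal graph through the origin of one of two kinds.
\begin{itemize}
\item[(i)] The Taylor coefficients of positive order of $u_1,u_2$ are algebraically independent over $\Q$. We put $\bn=\partial/\partial u_2$.
\item[(ii)] The graph is defined by polynomials $F_1,F_2$ of degrees $d_1\geq2$ and $d_2\geq10n$ without constant terms, whose other coefficients are algebraically independent over $\Q$. We let $\bn$ be the combination of $\partial/\partial u_1$ and $\partial/\partial u_2$ along $\phi$ with $\rd F_1(\bn)=0$ and $\rd F_2(\bn)=1$.
\end{itemize}
Let $\phi'$ be any formal immersion into $\C^{n+2}$, regular at the origin, with the same refined moduli map $\tmu$ as $\phi$. We write $\pi,\pi'$ for the projections to the normal spaces and put $\nu=\pi\bn$. For a vector field $w$, we write $w\phi$ for $\rd\phi(w)$.
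\end{assumption}

The two immersions have the same $\mu$, hence the same $\sP$. By Corollary \ref{c.adm}, $(\phi,\nu)$ is admissible at the origin. By openness it is admissible over $\overline\F$. This field is abstractly isomorphic to $\C$, so Section \ref{s.pre} applies over it. Since $\sT$ is the vertical part of the image of $\rd\tmu$, there is an automorphism $E$ of $T$ over $\overline\F$ carrying $(|II'|,\sP,\sT')$ to $(|II|,\sP,\sT)$. In particular, (A1)--(A3) also hold for $\phi'$.

\begin{lemma}\label{l.der}
For every test polynomial $\rho$ there is $\psi_\rho\in\F^{n+2}$ with the following property. Suppose that a rational function of jets, defined over $\Q$, is defined on $\phi$ and $\phi'$ and takes the same value in $\F$ on both. Then its first variation at $\phi$ along $\rho\bn$ equals its first variation at $\phi'$ along $\psi_\rho$.
\end{lemma}

\begin{proof}
A derivation $\delta$ of $\C$ over $\Q$ can be prescribed arbitrarily on algebraically independent numbers. Acting on coefficients, it gives a derivation of $\F$ commuting with the $\partial_i$. Choose $\delta$ with $\delta u_1=0$, $\delta u_2=\rho$ in case (i), and with $\delta F_1=0$, $\delta F_2=-\rho$ in case (ii). Then $\delta\phi=\rho\bn$. Put $\psi_\rho=\delta\phi'$ and apply $\delta$ to the assumed equality.
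\end{proof}

\begin{notation}
For $\psi\in\F^{n+2}$, let $L\psi\in\sE$ be the first variation of $\tmu$ at $\phi$ along $\psi$. The operator $L$ has order at most three, and $L(w\phi)=\rd\tmu(w)$. Fix a complement $\sC$ to the image of $\rd\tmu$ in $\sE$, consisting of vertical vectors. Since $\rd\tmu$ is injective, we can write uniquely
\[
L\psi=\rd\tmu(\mathbf w\psi)+S(\pi\psi),
\]
where $\mathbf w$ takes values in vector fields and $S$ takes values in $\sC$. Both operators have order at most three. The variation $\psi^\circ=\psi-(\mathbf w\psi)\phi$ depends only on $\pi\psi$, and $L\psi^\circ=S(\pi\psi)$. We define $L',\mathbf w',S'$ and $\psi^{\circ\prime}$ for $\phi'$ using the same $\sC$. The refined moduli map is defined over $\Q$, so Lemma \ref{l.der} gives
\begin{equation}\label{e.same}
S(\rho\nu)=S'(\pi'\psi_\rho),\qquad \mathbf w(\rho\bn)=\mathbf w'\psi_\rho .
\end{equation}
\end{notation}

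\begin{proposition}\label{p.II}
Under Assumption \ref{ass}, $|II|=|II'|$.
\end{proposition}

\begin{proof}
Let $J\psi\in\sE$ be the first variation of the class of $(|II'|,\sP)$ when $\phi'$ varies along $\psi$ and $\sP$ is held fixed. Either of $J\psi$ and $L'\psi$ is vertical if and only if the variation of $\mu$ is zero. In that case $\Ker\rd\mu$ does not vary, so $J\psi=L'\psi$. In particular $S'(\pi'\psi)=J\psi^{\circ\prime}$, so the columns of $S'$ depend on $J$.

For a vector field $w$, pulling back by the flow of $w$ gives
\[
J(w\phi')=\rd\tmu(w)+\big(p\mapsto[p,w]\bmod\sP\big),
\]
where $[p,w]$ is the Lie bracket. The last term vanishes for $w\in\sP$, because $\sP$ is integrable. Split $\F^{n+2}$ as $N'\oplus T/\sP\oplus\sP$. On the three summands $J$ has orders at most $2$, $1$ and $0$, and its matrix of symbols is the map $\Sigma'(\xi)$ of Notation \ref{n.symbols}. By (A3), Lemma \ref{l.div} applies to $J$.

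Let $R$ be the operator $\rho\mapsto S(\rho\nu)$. By \eqref{e.same} and Lemma \ref{l.dep}, $R$ depends on $S'$, hence on $J$. So $R=JQ$ for a column $Q$ over $\sD$. The values of $R$ lie in $\sC$ and are vertical. Therefore $R=L'Q$, and
\[
R=S'\circ(\pi'Q).
\]
By Lemma \ref{l.symbol}, the third order symbol of $S'$ is a nonzero constant times $\nu'\mapsto\sigma'_{\nu'}(\xi^3)$. This is injective for general $\xi$, by (A2) and Lemma \ref{l.pencil}(iii). As $R$ has order at most three, $\pi'Q$ has order zero. It is thus a vector $\nu'\in N'$, and comparing symbols gives
\[
\sigma_\nu(\xi^3)=0\iff\sigma'_{\nu'}(\xi^3)=0 .
\]
In particular $\nu'\neq0$.

For $\xi\in B_\nu$ we conclude that $\xi|_\sP\otimes[\xi^2\nu']'\in\sT'$. Since $B_\nu$ is irreducible and spans $T^*$, the restriction $\xi|_\sP$ of a general $\xi\in B_\nu$ avoids the finitely many lines arising from (A2). So $[\xi^2\nu']'=0$ on $B_\nu$. By Lemma \ref{l.pencil}(ii) we get $I'_{\nu'}\subset I_\nu$, and equality holds by dimension. Hence $II$ and $II'$ have the same axes. The automorphism $E$ then permutes the axes and preserves $\sP$. By (A1) it is a scalar.
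\end{proof}

\begin{proposition}\label{p.app}
Under Assumption \ref{ass}, $\phi$ and $\phi'$ are applicable at the origin.
\end{proposition}

\begin{proof}
We now know that $K=K'$, and we repeat the argument for this identity. Identify both normal spaces with $N=\Sym^2T/K$. Differentiating $D_k\phi=0$ shows that the first variation of $K$ along $\psi$ is, up to sign,
\[
\sL\psi=(k\mapsto\pi D_k\psi)\in\Hom(K,N).
\]
For a vector field $w$ we have $\sL(w\phi)=\sL'(w\phi')$, as both are given by the Lie derivative of $K$. On $N\oplus T$ the operator $\sL'$ has orders at most $2$ and $1$, with symbol
\begin{equation}\label{e.symK}
(\nu',w)\mapsto\big(\xi^2\nu'+2\xi\,II(w,\cdot)\big)\big|_K .
\end{equation}
By Lemma \ref{l.pencil}(i), this is injective outside $n$ lines.

By Lemma \ref{l.der}, $\sL(\rho\bn)=\sL'\psi_\rho$. With the second equality in \eqref{e.same}, this gives
\[
\sL\big((\rho\bn)^\circ\big)=\sL'\big(\psi_\rho^{\circ\prime}\big).
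\]
The two sides are operators of order at most four, applied to $\rho$ and to $\pi'\psi_\rho$ respectively. By Lemma \ref{l.dep}, the operator $\rho\mapsto\sL((\rho\bn)^\circ)$ depends on $\sL'$. So does $\rho\mapsto\sL(\rho\bn)$, since the difference is $\sL'\big((\mathbf w(\rho\bn))\phi'\big)$.

Lemma \ref{l.div} now gives $\sL(\rho\bn)=\sL'(Q\rho)$ for all $\rho\in\F$, where the normal part of $Q$ has order zero and the tangential part has order at most one. The left side has symbol $\xi^2\nu|_K$. By the injectivity of \eqref{e.symK}, the normal part of $Q$ is $\nu$ and the tangential part has order zero. So $Q\rho=\rho\bn'$ with $\pi'\bn'=\nu$. By the Leibniz rule,
\[
\pi D_k(\rho\bn)=(D_k\rho)\nu+2k(\rd\rho,\pi\rd\bn)+\rho\,\pi D_k\bn,
\]
and similarly for $\phi'$. Equate the two expressions; the last terms agree, as one sees from $\rho=1$. Choose $l\in N^*$ with $l(\nu)=1$. Applying $l$ gives \eqref{e.app} over $\F$, with $\theta=l(\pi'\rd\bn'-\pi\rd\bn)$.

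Finally, $K$ has a power series section $k$ which is nondegenerate at the origin, and $D_k,D_k'$ have power series coefficients. So $\theta$ has power series coefficients, and we may evaluate at the origin.
\end{proof}

It remains to pass from generic coefficients to a Zariski open condition.

\begin{proof}[Proof of Theorem \ref{t.main}]
By the parameter of a graph $\phi$ through the origin we mean its $m$-jet in case (i), and the pair $(F_1,F_2)$ in case (ii). For $m\geq4$, let $Z_m$ be the set of pairs consisting of a parameter and an $m$-jet of an immersion $\phi'$ such that:
\begin{itemize}
\item at the origin, $(\phi,\nu)$ is admissible and $\phi'$ is regular;
\item the two refined moduli maps have the same $(m-3)$-jet;
\item $\phi$ and $\phi'$ are not applicable at the origin.
\end{itemize}
This set is constructible and defined over $\Q$.

Fix $\phi$ as in Assumption \ref{ass}. The fibers of the $Z_m$ over its parameters form an inverse sequence of constructible sets, whose limit is empty by Proposition \ref{p.app}. Since $\C$ is uncountable and algebraically closed, an inverse sequence of nonempty constructible sets has nonempty limit. So the fiber is empty for some $m$. The image of this $Z_m$ in the parameter space is then constructible over $\Q$ and misses a generic point. Hence it misses a dense Zariski open set $\sU_0$ of admissible parameters.

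In case (i), let $\sU$ be the set of translates of the jets in $\sU_0$. In case (ii), the pairs $(X,x)$ whose equations, translated to $x$, lie in $\sU_0$ form a dense open subset of the incidence variety. So for general $X$ such points $x$ are dense in $X$. In both cases $M$ contains a ball on which the translated parameter lies in $\sU_0$ at every point. Shrink it so that its image under $f$ lies in an affine chart, and write it as a graph $\phi$. Then $\phi$ and $f\circ\phi$ are applicable at every point. By Lemma \ref{l.app} and analytic continuation, $f$ is projective.
\end{proof}

\section{Refined moduli map on a general complete intersection}

Throughout this section, $n\geq5$ and $X=\{F_1=F_2=0\}$ is a general complete intersection of bidegree $(d_1,d_2)$, with $2\le d_1\leq d_2$ and $d_2\geq3$. By Corollary \ref{c.adm}, $\mu^X$ is dominant and $\tmu^X$ is generically an immersion. We write $\BT_x\subset\BP^{n+2}$ for the embedded tangent space at $x$.

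\begin{proposition}\label{p.bir}
The map $\tmu^X$ is birational onto its image.
\end{proposition}

\begin{proof}
Suppose not. Then $(F_1,F_2,x)\mapsto(F_1,F_2,\tmu^X(x))$ has degree at least two onto its image. A general point of the image has two preimages, given by $x\neq y$ in $X$. Each of them is general, and the derivative has the same image at both. Consider the deformation $F_2+\epsilon G$. If $G|_X$ vanishes to order four at $y$, then $\tmu^X(y)$ does not move to first order. Hence $\tmu^X(x)$ moves only within the image of $\rd_x\tmu^X$. Let $\nu$ be the normal vector at $x$ from Corollary \ref{c.adm}. Lemma \ref{l.symbol} gives:
\begin{itemize}
\item[($*$)] if $G$ has degree $d_2$, and $G|_X$ vanishes to order at least four at $y$ and begins with the cubic form $C$ at $x$, then $\sigma_\nu(C)=0$.
\end{itemize}
Below, $l_1,l_2,l_3$ are arbitrary linear forms vanishing at $x$ and $y$. Their differentials fill a subspace $H\subset T_x^*(X)$, of codimension one if $y\in\BT_x$ and zero otherwise. Let $l_0$ be a linear form vanishing at $y$ but not at $x$.

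If $d_2\geq4$, take $G=l_1l_2l_3\,l_0^{d_2-3}$. Then ($*$) gives $\sigma_\nu(\Sym^3H)=0$, contrary to (A5). So let $d_2=3$.

Suppose that $y\notin\BT_x$, and choose a nonzero linear form $\eta$ vanishing on $\BT_y$ and at $x$. If $\eta$ does not vanish on $\BT_x$, then the forms $G=\eta l_1l_2$ contradict (A5). If it does, then $\eta|_X$ begins at $x$ with a member of $|II_x|$, and the forms $G=\eta l_1l_0$ contradict (A4). Hence $y\in\BT_x$, and by symmetry $x\in\BT_y$.

The line $\ell$ through $x$ and $y$ is thus bitangent. It lies in $X$, because $d_1,d_2\leq3$. Since $x$ is general, $\ell$ is free \cite[II.3.11]{Ko}, so $H^1(N_{\ell/X}(-1))=0$. In the sequence
\[
0\to N_{\ell/X}(-1)\to\sO_\ell^{\,n+1}\to\sO_\ell(d_1-1)\oplus\sO_\ell(d_2-1)\to0
\]
the last map is therefore onto on global sections. Evaluating at $x$ and $y$ shows that no hyperplane contains both $\BT_x$ and $\BT_y$. So the linear forms $\eta$ vanishing on $\BT_y$ give a two-dimensional subspace of $H$, and the forms $G=\eta l_1l_2$ again contradict (A5).
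\end{proof}

\begin{notation}
Let $Y$ be a nonsingular complete intersection of codimension two with a regular point, and let $s$ be the sum of its two degrees. The determinant of $II$ is a section $\Delta$ of $\Sym^nN_Y\otimes K_Y^2$, that is, a binary form of degree $n$ on each conormal space. Let $\widetilde Y$ be its zero scheme in the $\BP^1$-bundle of tangent hyperplanes. The discriminant of $\Delta$ is a nonzero section of $(\det N_Y)^{n(n-1)}\otimes K_Y^{4(n-1)}$; let $D_Y$ be its divisor. Since $\det N_Y=\sO(s)$ and $K_Y=\sO(s-n-3)$, the class $nK_Y+D_Y$ is that of $\sO(\kappa(s))$, where
\[
\kappa(s)=(n^2+4n-4)s-(n+3)(5n-4).
\]
The function $\kappa$ is affine and increasing, and $\kappa(5)=9n-8>0$.
\end{notation}

\begin{lemma}\label{l.cover}
The projection $\varpi:\widetilde X\to X$ is finite and flat of degree $n$. The scheme $\widetilde X$ is normal and Gorenstein with canonical singularities, and $\varpi_*K_{\widetilde X}\sim nK_X+D_X$.
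\end{lemma}

\begin{proof}
We use two known facts. First, the pairs of symmetric $n\times n$ matrices with $\det(A_1-tA_2)\equiv0$ form a closed set of codimension $n+1$ \cite{Wa}. Second, the hypersurface of singular symmetric matrices is normal with rational singularities, being the quotient of the space of $(n-1)\times n$ matrices by ${\rm O}(n-1)$ \cite{Bo}. It is Gorenstein, hence canonical \cite[Corollary 5.24]{KM}.

Adding to $F_1,F_2$ forms that vanish doubly at $x$ changes $II_x$ arbitrarily. So in local frames the map $(F_1,F_2,x)\mapsto II_x$ is a smooth morphism. By the first fact, the binary form $\Delta$ is nonzero at every point of a general $X$, so $\varpi$ is finite and flat. By the second fact, the total space of the family of the $\widetilde X$ is normal, Gorenstein and canonical. Generic smoothness, applied to a resolution, gives the same for the general fiber. The discriminant divisor of $\varpi$ is $D_X$, and $\widetilde X$ is normal, so the last assertion is the Hurwitz formula.
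\end{proof}

\begin{proof}[Proof of Theorem \ref{t.ci}]
Only the assertion about a refined equivalence $f$ remains. Put $s=d_1+d_2$ and $s'=d_1'+d_2'$. The rational maps $\tmu^X$ and $\tmu^{X'}$ have the same closed image. By Proposition \ref{p.bir},
\[
\varphi=(\tmu^X)^{-1}\circ\tmu^{X'}:X'\dashrightarrow X
\]
is a dominant rational map extending $f^{-1}$. It is a morphism on an open set $U\subset X'$ whose complement has codimension at least two. By the Lefschetz theorem, $\varphi^*\sO(1)=\sO_U(e)$ for some $e\geq1$.

Let $\varpi':\widetilde U\to U$ be the normalization of $U\times_X\widetilde X$. After removing a further subset of codimension two from $U$, we may assume that $\widetilde U$ is smooth. For general $x'\in U$, the pencils at $x'$ and $\varphi(x')$ are isomorphic, and by (A1) exactly one M\"obius transformation matches their degenerate members. So $\widetilde U$ is isomorphic to $\widetilde X'$ over a dense open set. If $\Delta'$ does not vanish identically along a given prime divisor of $U$, then $\widetilde X'$ is finite over its generic point, and normalization does not increase the order of the discriminant. In general we first divide $\Delta'$ by a power of the local equation of the divisor, which only lowers that order. Consequently
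\[
\varpi'_*K_{\widetilde U}\leq nK_U+D_{X'},
\]
where $\leq$ means that the difference of the classes is effective.

Let $\widetilde\varphi:\widetilde U\to\widetilde X$ be the projection. Since $\widetilde X$ is Gorenstein and canonical, a local generator of its canonical sheaf pulls back to a nonzero regular form. So $\widetilde\varphi^*K_{\widetilde X}\leq K_{\widetilde U}$. The norm of a line bundle under a finite flat map commutes with base change, and it is not affected by normalization. By Lemma \ref{l.cover},
\[
\varphi^*(nK_X+D_X)\sim\varpi'_*\widetilde\varphi^*K_{\widetilde X}\leq nK_U+D_{X'} .
\]
Hence
\[
e\,\kappa(s)\leq\kappa(s')\leq\kappa(2s-5)=2\kappa(s)-\kappa(5)<2\kappa(s).
\]
As $\kappa(s)>0$, we get $e=1$. Since $X'$ is linearly normal, $\varphi$ is given by $n+3$ linear forms. They are linearly independent, because $X$ is nondegenerate. Therefore $\varphi$, and with it $f$, is projective.
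\end{proof}

\end{document}
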